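\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Subshift entropies, amenable groups, and independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finitely generated amenable groups with decidable word problem whose subshifts of finite type realise strictly more entropies than those of $\Z$, and strictly fewer than those of $\Z^2$. This answers a question of Barbieri. We obtain infinitely many pairwise incomparable sets of entropies, which we tell apart using a strict inequality for independent sets in double covers of Cayley graphs.
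\end{abstract}

\maketitle

\section{Introduction}

A subshift of finite type (SFT) on a group $G$ is a set of colourings of $G$ defined by finitely many local rules. When $G$ is amenable each SFT has a topological entropy, and a basic problem in symbolic dynamics is to describe the set $\E(G)$ of entropies of nonempty SFTs on $G$. Lind \cite{Lind} showed that $\E(\Z)$ consists of the nonnegative rational multiples of logarithms of Perron numbers. Hochman and Meyerovitch \cite{HM} showed that, for $d\geq 2$, the set $\E(\Z^d)$ consists of all nonnegative upper semicomputable numbers (a real number is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals).

Barbieri \cite{Barbieri} studied the problem for a general finitely generated amenable group $G$ with decidable word problem. He proved that $\E(G)\subseteq\E(\Z^2)$, that equality holds whenever $\Z^2$ has a translation-like action on $G$, and that every infinite virtually polycyclic group has the entropies of either $\Z$ or $\Z^2$. Bartholdi and Salo \cite{BS} later showed that the lamplighter group and the Baumslag--Solitar groups $BS(1,n)$ also have the entropies of $\Z^2$. All of these results are consistent with a dichotomy, and Barbieri asked whether there is any exception to it.

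\begin{question}[Barbieri \cite{Barbieri}]\label{q:main}
Is there an infinite, finitely generated, amenable group $G$ with decidable word problem for which $\E(G)$ is neither $\E(\Z)$ nor $\E(\Z^2)$?
\end{question}

We show that the answer is yes, and that no finite list of possibilities can replace the dichotomy. The \emph{hard-core shift} of a group with a given finite generating set is the SFT formed by the independent sets of the Cayley graph. A \emph{sofic shift} is a subshift that is a factor of an SFT.

\begin{theorem}\label{thm:main}
There are two-generator, residually finite, amenable groups $G_1,G_2,\dots$, each with decidable word problem and each an extension of an infinite locally finite group by $\Z$, such that for all $i$:
\begin{enumerate}
\item an algorithm computes the entropy of a given SFT, or sofic shift, on $G_i$ to any given precision;
\item the entropy of the hard-core shift on $G_i$ is the logarithm of a transcendental number;
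\item $\E(\Z)\subsetneq\E(G_i)\subsetneq\E(\Z^2)$;
\item $\E(G_i)\not\subseteq\E(G_j)$ for every $j\neq i$.
\end{enumerate}
\end{theorem}

The groups are limits of HNN extensions of finite groups, as are the amenable lacunary hyperbolic groups of Olshanskii, Osin and Sapir \cite{OOS}. We build each one through a chain of finite quotients. The Cayley graph can be cut into finite pieces with small boundary, and counting colourings of one piece bounds entropy from above. A periodic colouring in which the pieces can be recoloured in many ways bounds it from below. Invariant measures of SFTs on free groups can be approximated by periodic ones \cite{Bowen}, and this lets us choose the next finite quotient so that the two bounds nearly meet.

To escape from $\E(\Z)$ we also need a single SFT whose entropy is never determined by finitely many steps of the construction. The next theorem supplies it. The non-strict inequality follows from known results on covers of finite graphs \cite{Csikvari,Ruozzi}; what we need is that a gap survives in the limit.

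\begin{theorem}\label{thm:cover}
Let $H$ be an amenable group with finite generating set $\Sigma$, let $z\in H$ be central of order two, and let $G=H/\langle z\rangle$. If the Cayley graph of $G$ with respect to $\Sigma$ is bipartite, then the hard-core shift has strictly smaller entropy on $H$ than on $G$.
\end{theorem}

Our construction imposes infinitely many relations and uses finite quotients over which we have little control. It does not address the versions of Question~\ref{q:main} in which $G$ is required to be finitely presented or solvable.

\section{Definitions}

\subsection{Subshifts and entropy}\label{sec:entropy}

Let $G$ be a group with finite generating set $\Sigma$. The \emph{Cayley graph} $\Gamma(G)$ has vertex set $G$ and, for each $g\in G$ and $s\in\Sigma$, an edge labelled $s$ from $g$ to $gs$. We ignore directions when speaking of walks, components and independent sets.

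For a finite set $A$, the group acts on $A^G$ by $(gx)(v)=x(g^{-1}v)$. A \emph{subshift} is a closed invariant subset $Y\subseteq A^G$. It is an \emph{SFT} if there are a finite set $K\subseteq G$ and a set $\Pi\subseteq A^K$ with $Y=\{x : (gx)|_K\in\Pi\text{ for all }g\in G\}$. We write $Y|_F$ for the set of restrictions to $F$ of elements of $Y$.

A \emph{F{\o}lner sequence} is a sequence of nonempty finite sets $F_n\subseteq G$ with $|F_ns\sd F_n|/|F_n|\to0$ for every $s\in\Sigma$, and $G$ is \emph{amenable} if it has one. In that case the \emph{entropy} of $Y$ is
\[h(Y)=\lim_{n\to\infty}\frac{\log\#(Y|_{F_n})}{|F_n|}.\]
Throughout we use the convention $\log0=0$, so that $h(\emptyset)=0$.

We use the following standard facts (see, for example, \cite[Chapter 9]{KerrLi}). The limit exists, is independent of the F{\o}lner sequence, and is invariant under conjugacy. If $Y$ is nonempty, the \emph{variational principle} states that
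\[h(Y)=\sup_\nu\lim_{n\to\infty}\frac{\mathrm H_\nu(y|_{F_n})}{|F_n|},\]
where $\nu$ ranges over the invariant probability measures on $Y$ and $\mathrm H_\nu$ denotes Shannon entropy. Finally, if $Y$ is a factor of a subshift $X$, then every invariant probability measure on $Y$ is the image of one on $X$.

\subsection{Marked groups and tile sets}

A \emph{marked group} is a quotient of the free group on $\{a,t\}$, taken with the generators $a,t$. For marked groups $G$ and $H$ we write $G\onto H$ if $a\mapsto a$, $t\mapsto t$ defines a homomorphism, and $G\vee H$ for the subgroup of $G\times H$ generated, and marked, by $(a,a)$ and $(t,t)$. We put
\[a_i=t^iat^{-i}\qquad\text{and}\qquad P_m(G)=\langle a_0,\dots,a_{m-1}\rangle\leq G.\]

\begin{example}
Let $\Lambda=(\Z/2)\wr\Z$ be the lamplighter group, where $a$ is the lamp at the origin and $t$ is the shift. Then $P_m(\Lambda)\cong(\Z/2)^m$. The group $\Lambda$ is residually finite, and it has a homomorphism to $\Z/2$ under which both $a$ and $t$ are nontrivial.
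\end{example}

The central extensions in the next example are of a kind introduced by Hall \cite{Hall}.

\begin{example}\label{eg:Hall}
For $d\geq1$, give $(\Z/2)\times\bigoplus_{\Z}\Z/2$ the group law
\[(\alpha,v)(\beta,w)=\Big(\alpha+\beta+\sum_iv_iw_{i+d},\ v+w\Big).\]
The shift is an automorphism. Let $\Lambda_d$ be the corresponding semidirect product with $\langle t\rangle\cong\Z$, and let $a=(0,e_0)$, where $(e_i)$ is the standard basis. The elements $a_i=(0,e_i)$ are involutions. Two of them, $a_i$ and $a_j$, commute unless $|i-j|=d$, in which case their commutator is the central involution $z=(1,0)$. Thus $\Lambda_d$ is a marked group and $\Lambda_d/\langle z\rangle=\Lambda$. If $m\leq d$, the quotient map is injective on $P_m(\Lambda_d)$.
\end{example}

A \emph{tile set} $\tau$ consists of a nonempty finite set $A$, relations $R_a,R_t\subseteq A\times A$, and a map $\lambda$ from $A$ to a finite set. A \emph{tiling} of a graph with directed edges labelled by $a$ and $t$ is a map $x$ from the vertices to $A$ such that $(x(u),x(v))\in R_s$ whenever there is an edge labelled $s$ from $u$ to $v$. For a marked group $G$, let $X_G(\tau)$ be the SFT of tilings of $\Gamma(G)$ and let $Y_G(\tau)=\{\lambda\circ x : x\in X_G(\tau)\}$. If $G$ is amenable, put $h_G(\tau)=h(Y_G(\tau))$.

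Every sofic shift on $G$, and in particular every SFT, has the form $Y_G(\tau)$. This is the usual higher block recoding: the tiles are the allowed patterns on a sufficiently large ball, and neighbouring tiles must agree on their overlap. The recoding is effective when $G$ has decidable word problem. We write $\kappa$ for the tile set of the hard-core shift, which has $A=\{0,1\}$, $R_a=R_t=A^2\setminus\{(1,1)\}$, and $\lambda$ the identity.

\subsection{Slabs}

Let $G$ be a marked group and let $m\geq2$ be such that $P_m(G)$ is finite. Define a finite graph $D_m=D_m(G)$ on the vertex set $P_m(G)\times\{0,\dots,m-1\}$ as follows. There is an edge labelled $a$ from $(p,i)$ to $(pa_i,i)$ and, if $i<m-1$, an edge labelled $t$ from $(p,i)$ to $(p,i+1)$. This graph depends only on the group $P_m(G)$ and its list of generators. The second coordinate of a vertex is its \emph{level}. The \emph{boundary} $\partial D_m$ is the union of levels $0$ and $m-1$, so $|\partial D_m|=2|D_m|/m$. For each $g\in G$, the formula
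\[\iota_g(p,i)=gpt^i\]
defines a morphism of labelled graphs $D_m\to\Gamma(G)$.

Let $\C$ be the class of marked groups $G$ such that $G\onto\Lambda$ and $P_m(G)$ is finite for every $m$. A group $G\in\C$ has a \emph{height} homomorphism $\chi\colon G\to\Z$ with $\chi(a)=0$ and $\chi(t)=1$. Its kernel is generated by the $a_i$, and so is infinite and locally finite.

For $G\in\C$, the map $\iota_g$ is an isomorphism onto the component containing $g$ of the subgraph induced by the vertices of heights $\chi(g),\dots,\chi(g)+m-1$. We call this component an \emph{$m$-slab}, and we identify $D_m$ with $\iota_1(D_m)$. Edges can leave a slab only at its boundary. Hence $(D_m)$ is a F{\o}lner sequence and $G$ is amenable. The $m$-slabs whose lowest height lies in a given residue class modulo $m$ partition $G$.

For a tile set $\tau$, define
\[u_m(G,\tau)=\frac1{|D_m|}\log\#\{\lambda\circ x : x\text{ is a tiling of }D_m\}.\]

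\begin{lemma}\label{lem:upper}
If $G\in\C$, then $h_G(\tau)\leq u_m(G,\tau)$ for every $m\geq 2$, and $u_m(G,\tau)\to h_G(\tau)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Write $Y=Y_G(\tau)$. Since $D_{km}$ is a disjoint union of $m$-slabs, $\log\#(Y|_{D_{km}})\leq|D_{km}|\,u_m(G,\tau)$ for every $k$. This gives the inequality.

Now fix $m$. By compactness there is an $r$ such that every tiling of the $r$-neighbourhood of $D_m$ agrees on $D_m$ with an element of $X_G(\tau)$. For large $M$, consider the $m$-slabs in $D_M$ whose lowest height is divisible by $m$ and whose heights all lie between $r$ and $M-1-r$. They are disjoint, their $r$-neighbourhoods lie in $D_M$, and they cover all but at most $2(r+m)$ levels of $D_M$. Therefore
\[u_M(G,\tau)\leq\frac{\log\#(Y|_{D_m})}{|D_m|}+\frac{2(r+m)\log|A|}{M}.\]
Letting $M\to\infty$ and then $m\to\infty$ completes the proof.
\end{proof}

\subsection{Key lemma and periodic tilings}

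For free groups, the argument in the next lemma goes back to Bowen \cite{Bowen}; see also Piantadosi \cite{Piantadosi}. We give a proof of the form that we use.

\begin{lemma}\label{lem:periodic}
Let $V$ be a virtually free marked group, let $\mu$ be an invariant probability measure on $X_V(\tau)$, and let $f$ be a real function on $X_V(\tau)$ depending on finitely many coordinates. For every $\varepsilon>0$ there are a finite-index subgroup $U\leq V$ and a tiling $x\in X_V(\tau)$ fixed by $U$ such that
\[\frac1{[V:U]}\sum_{Uv\in U\backslash V}f(v^{-1}x)>\int f\,d\mu-\varepsilon.\]
\end{lemma}

\begin{proof}
Let $W\leq V$ be a free subgroup of finite index, with finite basis $B$, and write $V=\bigsqcup_{c\in T}Wc$. Put $\bar f(x)=|T|^{-1}\sum_{c\in T}f(c^{-1}x)$, so that $\int\bar f\,d\mu=\int f\,d\mu$. Choose a ball $S$ about the identity in $W$, with respect to $B$, so large that $K=ST$ contains $Ta\cup Tt$ and all the coordinates on which $\bar f$ depends.

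Let $\Pi$ be the set of patterns $p\in A^K$ for which $\mu_p=\mu\{x : x|_K=p\}$ is positive. For $b\in B$, let $K_b=\{v\in K : bv\in K\}$, and define $p^b\in A^{K_b}$ by $p^b(v)=p(bv)$. Invariance of $\mu$ gives
\[\sum_{p\,:\,p^b=q}\mu_p=\sum_{p\,:\,p|_{K_b}=q}\mu_p\qquad(b\in B,\ q\in A^{K_b}).\]
These equations and the equation $\sum_p\mu_p=1$ have rational coefficients. They therefore have positive rational solutions arbitrarily close to $(\mu_p)_{p\in\Pi}$. Clearing denominators in such a solution, we obtain a finite set $\Omega$ and patterns $p_\omega\in\Pi$, for $\omega\in\Omega$, with two properties. First, the mean of $\bar f(p_\omega)$ exceeds $\int f\,d\mu-\varepsilon$. Second, for each $b\in B$ there is a permutation $\omega\mapsto\omega b$ of $\Omega$ such that
\begin{equation}\label{eq:match}
p_{\omega b}(v)=p_\omega(bv)\qquad\text{whenever }v,bv\in K.
\end{equation}
Since $W$ is free, these permutations define a right action of $W$ on $\Omega$. Equation~\eqref{eq:match} then also holds for $b\in B^{-1}$. Every suffix of a reduced word in $S$ lies in $S$, so induction on length gives $p_{\omega s}(c)=p_\omega(sc)$ for all $s\in S$ and $c\in T$.

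Choose an orbit $\omega_0W$ on which the mean of $\bar f(p_\omega)$ exceeds $\int f\,d\mu-\varepsilon$, and let $U$ be the stabiliser of $\omega_0$ in $W$. Define $x(wc)=p_{\omega_0w}(c)$ for $w\in W$ and $c\in T$. Then $x$ is fixed by $U$, and
\[(w^{-1}x)|_K=p_{\omega_0w}\qquad\text{for all }w\in W.\]
Every edge of $\Gamma(V)$ is a $W$-translate of an edge with both ends in $K$, so $x$ is a tiling. The mean of $f(v^{-1}x)$ over $U\backslash V$ equals the mean of $\bar f(p_\omega)$ over $\omega_0W$.
\end{proof}

\section{Independent sets in double covers}

This section contains the proof of Theorem~\ref{thm:cover}. We compare independent sets in the cover with pairs of independent sets in the base by fixing their projections, as in Zhao's swapping argument \cite{Zhao} and Csikv\'ari's treatment of double covers \cite{Csikvari}. We then show that the comparison loses an exponential factor.

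\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For a finite subset $F$ of either group, let $i(F)$ be the number of independent sets contained in $F$. This is also the number of restrictions of the hard-core shift to $F$. For $F\subseteq G$, let $\widetilde F$ be its preimage in $H$.

Choose a word $w$ over $\Sigma\cup\Sigma^{-1}$ that represents $z$. It labels a closed walk from the identity in $\Gamma(G)$, so it has even length. Let $C$ be the vertex set of this walk. Call a pair $(I,J)$ of independent subsets of a finite set $F\subseteq G$ \emph{good} if $I\sd J$ contains no translate $gC$.

\smallskip
\noindent\textit{Claim 1:} $i(\widetilde F)$ is at most the number of good pairs.\\
Fix $f\colon F\to\{0,1,2\}$. Let $\alpha(f)$ count the independent subsets of $\widetilde F$ having exactly $f(v)$ elements above each $v\in F$. Let $\beta(f)$ count the pairs $(I,J)$ of independent subsets of $F$ with $1_I+1_J=f$. For such a pair, $I\sd J=f^{-1}(1)$.

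Each edge of $\Gamma(G)$ lifts to a perfect matching between the fibres above its ends. If $f(u)+f(v)\geq3$ for some adjacent $u,v$, then $\alpha(f)=\beta(f)=0$. Otherwise, let $c$ be the number of components of the subgraph induced by $f^{-1}(1)$. Each component is bipartite, so $\beta(f)=2^c$. In the cover, if $f(v)=f(vs)=1$ with $s\in\Sigma\cup\Sigma^{-1}$, and $\tilde v$ is chosen above $v$, then $\tilde vsz$ must be chosen above $vs$. Hence $\alpha(f)\leq2^c$.

Suppose that $f^{-1}(1)$ contains $gC$ and that $\tilde g$ is chosen above $g$. Following the walk labelled $w$ from $g$, we find that $\tilde gwz^{|w|}=\tilde gz$ is also chosen. This contradicts $f(g)=1$, so $\alpha(f)=0$. Summing over $f$ proves the claim.

\smallskip
Let $E$ consist of $C$ and all its neighbours, and put $k=|E|$.

\smallskip
\noindent\textit{Claim 2:} If $F$ contains disjoint translates $g_1E,\dots,g_rE$, then there are at most $(1-4^{-k})^r\,i(F)^2$ good pairs.\\
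Choose $(I,J)$ uniformly among all pairs of independent subsets of $F$. Let $\mathcal A_j$ be the event $g_jC\subseteq I\sd J$. Condition on the restrictions of $I$ and $J$ to $F\setminus g_jE$. This decides every $\mathcal A_l$ with $l\neq j$, and leaves at most $4^k$ equally likely possibilities. In one of them, $I\cap g_jE$ and $J\cap g_jE$ are the intersections of $g_jC$ with the two classes of the bipartition. This choice is always allowed, because every neighbour of $g_jC$ lies in $g_jE$. So $\mathcal A_j$ has conditional probability at least $4^{-k}$. It follows that the probability that no $\mathcal A_j$ occurs is at most $(1-4^{-k})^r$, which proves the claim.

\smallskip
Let $(F_n)$ be a F{\o}lner sequence in $G$. Then $(\widetilde F_n)$ is a F{\o}lner sequence in $H$. For large $n$, at least half of the elements $g\in F_n$ satisfy $gE\subseteq F_n$. A given translate of $E$ meets $gE$ for at most $k^2$ elements $g$. Choosing greedily, we find at least $|F_n|/(2k^2)$ disjoint translates of $E$ in $F_n$. The two claims now give
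\[\frac{\log i(\widetilde F_n)}{|\widetilde F_n|}\leq\frac{\log i(F_n)}{|F_n|}+\frac{\log(1-4^{-k})}{4k^2}.\]
The last term is negative and does not depend on $n$.
\end{proof}

\section{Finite quotients, slabs and entropy}

We first describe the finite data that are fixed at each step of the construction.

\begin{definition}[Stage]
A \emph{stage} is a pair $\sigma=(Q,m)$, where $Q$ is a finite marked group, $m\geq2$, and $a_i\mapsto a_i$ defines a homomorphism $P_m(Q)\to P_m(\Lambda)$. A marked group $G$ \emph{lies over} $\sigma$ if $G\onto Q$ and this homomorphism is injective on $P_m(G)$. A stage $(Q',m')$ \emph{refines} $\sigma$ if $m'>m$ and $Q'$ lies over $\sigma$.
\end{definition}

If $G$ lies over $(Q,m)$, we identify $D_m(G)$ with $D_m(Q)$. A group that lies over a refinement of $\sigma$ also lies over $\sigma$. The group $Q\vee\Lambda$ belongs to $\C$ and lies over $(Q,m)$, because $P_m(Q\vee\Lambda)$ is the graph of the homomorphism $P_m(Q)\to P_m(\Lambda)$.

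Given a tile set $\tau$ and a tiling $x$ of $D_m$, put
\[\varphi(x)=\frac1{|D_m|}\log\#\{\lambda\circ x' : x'\text{ is a tiling of }D_m\text{ that agrees with }x\text{ on }\partial D_m\}.\]
For a stage $\sigma=(Q,m)$, define
\[\ell(\sigma,\tau)=\max_{y\in X_Q(\tau)}\ \frac1{|Q|}\sum_{q\in Q}\varphi(y\circ\iota_q),\qquad\mathcal I(\sigma,\tau)=\big[\ell(\sigma,\tau),\,u_m(Q,\tau)\big],\]
with $\ell(\sigma,\tau)=0$ if $X_Q(\tau)$ is empty. Both endpoints are rational multiples of logarithms of positive integers, and can be found from $\sigma$ and $\tau$ by a finite enumeration.

\begin{lemma}\label{lem:bracket}
If $G\in\C$ lies over the stage $\sigma=(Q,m)$, then $h_G(\tau)\in\mathcal I(\sigma,\tau)$ for every tile set $\tau$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:upper}. For the lower bound we may assume that $X_Q(\tau)$ is nonempty. Let $y$ attain the maximum defining $\ell(\sigma,\tau)$, let $\pi\colon G\to Q$ be the quotient map, and put $x=y\circ\pi\in X_G(\tau)$. Define
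\[\psi(g)=\varphi(x\circ\iota_g)=\varphi(y\circ\iota_{\pi(g)}).\]
If $S$ is the $m$-slab $\iota_g(D_m)$, then $\exp(|S|\psi(g))$ is the number of $\lambda$-images of tilings of $S$ that agree with $x$ on its boundary. In particular $\psi(g)$ depends only on $S$, and we also denote it by $\psi(S)$.

For $M\geq m$, let $D'_M=\{g\in D_M : \chi(g)\leq M-m\}$. This set is the disjoint union of the lowest levels of the $m$-slabs $S\subseteq D_M$, and each such level has $|S|/m$ vertices. Hence
\[\sum_{S\subseteq D_M}|S|\,\psi(S)=m\sum_{g\in D'_M}\psi(g).\]
Sort these slabs into $m$ classes according to their lowest height modulo $m$. Some class contributes at least $\sum_{g\in D'_M}\psi(g)$ to the left-hand side. Its slabs are disjoint. If we retile them independently, keeping the values of $x$ on their boundaries and outside them, the result is again a tiling of $\Gamma(G)$. Therefore
\[\log\#\big(Y_G(\tau)|_{D_M}\big)\geq\sum_{g\in D'_M}\psi(g).\]

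As $M\to\infty$ we have $|D'_M|/|D_M|\to1$, so $(D'_M)$ is a F{\o}lner sequence. Consider the images under $\pi$ of the uniform measures on the sets $D'_M$. Each of their limit points is invariant under right multiplication by $a$ and $t$, and is thus the uniform measure on $Q$. Dividing the last inequality by $|D_M|$ and passing to the limit gives $h_G(\tau)\geq\ell(\sigma,\tau)$.
\end{proof}

The next lemma says that the entropy attained by one group over a stage can be imposed, up to a small error, on all groups in $\C$ over some refinement. The original group need not lie over that refinement.

\begin{lemma}\label{lem:pin}
Suppose that $G\in\C$ lies over the stage $\sigma=(Q,m)$. For every tile set $\tau$ and every $\varepsilon>0$, there is a refinement $\sigma'$ of $\sigma$ such that
\[\mathcal I(\sigma',\tau)\subseteq\big(h_G(\tau)-\varepsilon,\ h_G(\tau)+\varepsilon\big).\]
\end{lemma}

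\begin{proof}
Write $h=h_G(\tau)$, and assume first that $X_G(\tau)$ is nonempty. By the facts recalled in Section~\ref{sec:entropy}, there is an invariant probability measure $\mu$ on $X_G(\tau)$ such that
\[\mathrm H_\mu\big((\lambda\circ x)|_{D_M}\big)>(h-\varepsilon/4)\,|D_M|\]
for all large $M$. Using Lemma~\ref{lem:upper}, fix such an $M>m$ for which also
\[u_M(G,\tau)<h+\varepsilon\qquad\text{and}\qquad\frac{2\log|A|}{M}<\frac{\varepsilon}{4}.\]
Conditioning on $x|_{\partial D_M}$ gives
\[\mathrm H_\mu\big((\lambda\circ x)|_{D_M}\big)\leq|\partial D_M|\log|A|+|D_M|\int\varphi(x\circ\iota_1)\,d\mu(x),\]
where $\varphi$ and $\iota_1$ now refer to $D_M$. Consequently
\begin{equation}\label{eq:mean}
\int\varphi(x\circ\iota_1)\,d\mu(x)>h-\varepsilon/2.
\end{equation}

Conjugation by $t$ in $G$ restricts to an isomorphism from $\langle a_0,\dots,a_{M-2}\rangle$ to $\langle a_1,\dots,a_{M-1}\rangle$. We may therefore form the HNN extension
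\[V=\big\langle P_M(G),\,t\ \big|\ ta_it^{-1}=a_{i+1}\text{ for }0\leq i\leq M-2\big\rangle,\]
marked by $a_0$ and $t$. Then $V\onto G$, and this homomorphism identifies $P_M(V)$ with $P_M(G)$. An HNN extension of a finite group is virtually free \cite{KPS,Serre}, and hence residually finite.

Composition with $V\to G$ is an equivariant map $X_G(\tau)\to X_V(\tau)$. It carries $\mu$ to a $V$-invariant measure that still satisfies \eqref{eq:mean}. Apply Lemma~\ref{lem:periodic} to this measure and the function $f(x)=\varphi(x\circ\iota_1)$, noting that $f(v^{-1}x)=\varphi(x\circ\iota_v)$. We obtain a finite-index subgroup $U\leq V$ and a $U$-fixed tiling $x\in X_V(\tau)$ for which the mean of $\varphi(x\circ\iota_v)$ over $U\backslash V$ exceeds $h-\varepsilon$.

Choose a finite-index normal subgroup $N$ of $V$ that is contained in both $U$ and the kernel of $V\to Q$, and that meets the finite group $P_M(V)$ trivially. Put $Q'=V/N$ and $\sigma'=(Q',M)$. Then $Q'\onto Q$, and $P_M(Q')$ is identified with $P_M(G)$. Since $G\onto\Lambda$ and $G$ lies over $\sigma$, the pair $\sigma'$ is a stage refining $\sigma$. Moreover $u_M(Q',\tau)=u_M(G,\tau)<h+\varepsilon$. The tiling $x$ descends to $\Gamma(Q')$, where it shows that $\ell(\sigma',\tau)>h-\varepsilon$.

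If $X_G(\tau)$ is empty, then $h=0$. Choose $M>m$ with $u_M(G,\tau)<\varepsilon$ and define $\sigma'$ as above, taking $U=V$. The conclusion follows because $\ell(\sigma',\tau)\geq0$.
\end{proof}

On the other hand, no stage determines the entropy of the hard-core shift.

\begin{lemma}\label{lem:split}
Every stage $\sigma=(Q,m)$ has refinements $\sigma'$ and $\sigma''$ such that $\mathcal I(\sigma',\kappa)$ and $\mathcal I(\sigma'',\kappa)$ are disjoint.
\end{lemma}

\begin{proof}
Let $d\geq m$ be a multiple of the order of $t$ in $Q$. Put $G=Q\vee\Lambda$ and $H=Q\vee\Lambda_d$. By Example~\ref{eg:Hall}, both groups belong to $\C$ and lie over $\sigma$. The kernel of $H\to G$ is contained in $\{1\}\times\langle z\rangle$. Since $a_d=a_0$ in $Q$, the commutator $[a_0,a_d]$ equals $(1,z)$ in $H$. The kernel is therefore central of order two.

The graph $\Gamma(G)$ is bipartite, because $G$ has a homomorphism to $\Z/2$, through $\Lambda$, under which both generators are nontrivial. Theorem~\ref{thm:cover} gives $h_H(\kappa)<h_G(\kappa)$. Apply Lemma~\ref{lem:pin} to $G$ and to $H$, with $\varepsilon$ equal to half the difference.
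\end{proof}

It remains to arrange these refinements in a computable sequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i\geq1$ we keep a current stage $\sigma_i$, which is initially $\big((\Z/2)\wr(\Z/2),\,2\big)$ with the marking inherited from $\Lambda$. Fix an effective list of all tasks of the following three kinds, and carry them out in order.

\smallskip
\noindent\textit{Task A$(i,\tau,k)$}, for a tile set $\tau$ and an integer $k\geq1$.\\
Replace $\sigma_i$ by a refinement for which $\mathcal I(\sigma_i,\tau)$ has length less than $1/k$. One exists by Lemma~\ref{lem:pin}, since some group in $\C$ lies over every stage.

\smallskip
\noindent\textit{Task B$(i,\alpha)$}, for a positive real algebraic number $\alpha$.\\
Replace $\sigma_i$ by a refinement for which $\log\alpha\notin\mathcal I(\sigma_i,\kappa)$. At least one of the two refinements in Lemma~\ref{lem:split} has this property.

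\smallskip
\noindent\textit{Task C$(i,j,\tau)$}, for $j\neq i$ and a tile set $\tau$.\\
Replace $\sigma_i$ and $\sigma_j$ by refinements for which $\mathcal I(\sigma_i,\kappa)$ and $\mathcal I(\sigma_j,\tau)$ are disjoint. To see that this is possible, apply Lemma~\ref{lem:split} to $\sigma_i$, and let $\delta>0$ be the distance between the two resulting intervals. By Lemma~\ref{lem:pin}, some refinement of $\sigma_j$ has an interval for $\tau$ of length less than $\delta$. That interval misses at least one of the first two.

\smallskip
Stages can be enumerated, and it is decidable whether one stage refines another. The success of each task is witnessed by a strict inequality between computable real numbers. A dovetailed search therefore completes each task in finite time.

Fix $i$. The successive values of $\sigma_i$ form a computable sequence of stages $(Q_n,m_n)$, each refining the previous one. The sequence is infinite, so $m_n\to\infty$. Let $G_i$ be the subgroup of $\Lambda\times\prod_nQ_n$ generated, and marked, by $(a,a,\dots)$ and $(t,t,\dots)$. It is residually finite, and $G_i\onto\Lambda$.

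\smallskip
\noindent\textit{Claim 1:} $G_i$ belongs to $\C$ and lies over every $(Q_n,m_n)$.\\
Suppose that $g\in P_{m_n}(G_i)$ has trivial image in $Q_n$. Its image in $\Lambda$ is trivial by the definition of a stage. For $l<n$ its image in $Q_l$ is trivial because $Q_n\onto Q_l$. For $l>n$ its image in $Q_l$ is trivial because $Q_l$ lies over $(Q_n,m_n)$. Thus $g=1$, and $G_i$ lies over $(Q_n,m_n)$. In particular each $P_{m_n}(G_i)$ is finite, so $G_i\in\C$.

\smallskip
It follows that $G_i$ is amenable, and that the kernel of $\chi\colon G_i\to\Z$ is infinite and locally finite.

\smallskip
\noindent\textit{Claim 2:} $G_i$ has decidable word problem.\\
A word in which $t$ has nonzero exponent sum is nontrivial. Any other word can be effectively rewritten, after conjugation by a power of $t$, as a word in $a_0,\dots,a_{m-1}$ and their inverses, for some $m$. Run the construction until $m_n\geq m$. By Claim 1, the word is trivial in $G_i$ if and only if it is trivial in $Q_n$.

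\smallskip
By Claim 1 and Lemma~\ref{lem:bracket}, $h_{G_i}(\tau)\in\mathcal I(\sigma_i,\tau)$ for every tile set $\tau$ and at every point of the construction. To compute $h_{G_i}(\tau)$ to within $1/k$, run the construction until Task A$(i,\tau,k)$ is complete. This proves (1). The tasks of kind B ensure that $\exp h_{G_i}(\kappa)$ is transcendental, which proves (2). The tasks of kind C ensure that $h_{G_i}(\kappa)\notin\E(G_j)$ for $j\neq i$, which proves (4).

Finally we prove (3). Given a nonempty SFT on $\Z$, impose its rules independently on each coset $g\langle t\rangle$ of $G_i$. The set $D_m$ is a union of intervals of length $m$ lying in distinct such cosets, so the resulting SFT on $G_i$ has the same entropy. Thus $\E(\Z)\subseteq\E(G_i)$. Every element of $\E(\Z)$ is the logarithm of an algebraic number \cite{Lind}, so (2) shows that the inclusion is proper.

By (1), every element of $\E(G_i)$ is a nonnegative computable number, and so belongs to $\E(\Z^2)$ by the theorem of Hochman and Meyerovitch \cite{HM}. Let $K$ be a computably enumerable set of positive integers that is not computable. The number $1-\sum_{n\in K}2^{-n}$ is nonnegative and upper semicomputable, but is not computable. It therefore belongs to $\E(\Z^2)\setminus\E(G_i)$.
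\end{proof}

\end{document}
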